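\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\EXP}{\textsc{Exptime}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\exec}{\mathit{exec}}
\newcommand{\tpl}[1]{\langle #1\rangle}
\newcommand{\id}[1]{\mathit{#1}}

\begin{document}

\title{Fully Enriched $\mu$-Calculus Module Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrante, Murano and Parente proved that module checking for the $\mu$-calculus with nominals and graded modalities is \EXP-complete on finite-state systems and 2-\EXP-complete on pushdown systems. We show that, over the same quasi-forests of executions, inverse programs can be added without leaving these classes, although the resulting \emph{Fully enriched $\mu$-calculus} has an undecidable satisfiability problem. More generally, module checking of order-$k$ collapsible pushdown systems against this logic is $(k+1)$-\EXP-complete. For a fixed formula and any number of initial states, the problem is $k$-\EXP-complete when $k\geq1$ and coNP-complete on finite-state systems. In our pushdown bounds the number of initial states is raised to a power that depends on the formula, and we prove that this cannot be avoided. We end with exponential-time algorithms for environments that merge histories within bounded treewidth, and for pushdown model checking.
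\end{abstract}

\maketitle

\section{Introduction}

An \emph{open} system shares the control of its behavior with an environment. \emph{Module checking} \cite{KVW01} asks whether such a system meets a branching-time specification whatever the environment does. The system is given as a \emph{module} $\M$, a transition graph in which some states belong to the environment. At each visit to one of them, the environment may disable some of the outgoing transitions, though not all. Each environment thus selects a pruning of the unwinding of $\M$, and the specification must hold throughout the set $\exec(\M)$ of these \emph{executions}. For CTL, the problem is \EXP-complete on finite modules \cite{KVW01} and 2-\EXP-complete on open pushdown systems \cite{BMP10}.

The \emph{Fully enriched $\mu$-calculus} adds to the $\mu$-calculus \emph{nominals}, which name single states, \emph{graded modalities}, which count neighbors, and \emph{inverse programs}, which follow transitions backwards. Its satisfiability problem is undecidable \cite{BP04}, and becomes \EXP-complete when any one of the three constructs is dropped \cite{BLMV08}. Since a named state must not be duplicated, executions for this logic are \emph{quasi-forests}: there is one tree for each initial state, and a transition into an initial state is a jump to the corresponding root. As an example, take a server whose error handler is named by a nominal $o$. The formula
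\[
o\wedge[3,\id{fail}^-]\mathbf{false}\wedge[0,\id{fail}^-]\,\mu y.(\id{login}\vee\tpl{0,\id{work}^-}y)
\]
says that at most three histories fail into the handler, and that each of them contains a login. It counts nodes that may lie anywhere in the execution.

Ferrante, Murano and Parente \cite{FMP08} extended the two CTL bounds to the fragment without inverse programs, the \emph{hybrid graded $\mu$-calculus}. For the full logic they gave an undecidability result. That result replaces $\exec(\M)$ by a class of graphs that contains grids, so it leaves open the problem over $\exec(\M)$. Later work on module checking has treated imperfect information \cite{ALM+13} and multi-agent systems \cite{BMP26}, two directions that we do not pursue. For higher-order and collapsible pushdown systems, the complexity of parity games and of model checking is known \cite{CW07,HT10,BCH+21}, but we know of no result on module checking.

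The closest results on the three constructs together concern satisfiability. Herrmann, Peth and Rudolph \cite{HPR24} decide satisfiability of the Fully enriched $\mu$-calculus over forest-like structures, even with global counting constraints, through an extension of monadic second-order logic. A translation of that kind would also make our problem decidable, but it does not give the bounds below. For the description logic $\mathcal{ZOIQ}$, which has regular path expressions in place of arbitrary fixpoints, satisfiability over quasi-forests is \EXP-complete \cite{CEO09} and NP-complete in data complexity \cite{Bed24}. In the latter result only a fixed number of roots can be the targets of jumps.

In this paper we determine the complexity of Fully enriched $\mu$-calculus module checking at every level of the collapsible pushdown hierarchy, with grades written in binary. Figure~\ref{fig} lists the results. Its first two rows strengthen Theorems~2 and~3 of \cite{FMP08}. The first row also qualifies the polynomial dependence on the module announced there. That dependence holds when the number $r$ of initial states is bounded, and fails in general unless $\mathrm{P}=\mathrm{NP}$.

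\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Systems & Module checking & Fixed formula\\
\hline
finite-state & \EXP & coNP (\textsc{Ptime} for bounded $r$)\\
pushdown & 2-\EXP & \EXP\\
order-$k$ (collapsible) pushdown & $(k+1)$-\EXP & $k$-\EXP\\
\hline
\end{tabular}
\caption{Completeness results for the Fully enriched $\mu$-calculus.}\label{fig}
\end{figure}

For a system $\Sys$ of order $k\geq1$ and a formula of length $n$, our algorithm takes time $k$-fold exponential in $|\Sys|^{O(1)}(r+1)^{\poly(n)}$. One might hope to replace the last factor by a function of $n$ alone. We prove, with no complexity assumption, that this is impossible.

The upper bounds come from one translation of formulas into tree automata. As in \cite{SV01,BLMV08}, we guess in advance what holds at the roots, and we use two-way automata \cite{Var98} away from them. As in \cite{Bed24}, paths through the roots and counting at the roots need separate treatment. The difficulty is that the automata must stay polynomial in $r$, since otherwise the bounds for a fixed formula rise by one exponential. We achieve this in two steps. First, fixpoints that unfold through the roots are checked locally, by ranks whose range is linear in $r$. Second, although exponentially many vectors of counters are possible at the roots, a single run uses only a number of them that is linear in $r$, and these can be guessed in advance. The pushdown lower bounds rest on a theorem of Engelfriet \cite{Eng91}, which is also used for this purpose in \cite{CW07,HT10}.

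Section~\ref{sec:prel} fixes the logic and Section~\ref{sec:mod} the problems. Section~\ref{sec:aut} builds the automata, which Sections~\ref{sec:fin} and~\ref{sec:pd} apply to finite-state and pushdown systems. Section~\ref{sec:fold} relates our results to the undecidability theorem of \cite{FMP08}, and Section~\ref{sec:mc} deals with model checking.

\section{Preliminaries}\label{sec:prel}

\subsection{Trees and games}
A \emph{labeled tree} is a labeling of $\{0,1\}^*$. Its \emph{top node} is $\varepsilon$; the word \emph{root} is reserved for initial states. A bounded infinite sequence of natural numbers, called \emph{priorities}, is \emph{accepting} if the largest one that occurs infinitely often is even. Parity games are played by Eve, who wins the accepting plays, and Adam. A player who cannot move loses. We write $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

\subsection{The Fully enriched $\mu$-calculus}
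Let $\id{AP}$, $\id{Nom}$ and $\id{Prog}$ be finite sets of propositions, nominals and atomic programs. A \emph{program} $\alpha$ is $a$ or $a^-$, for $a\in\id{Prog}$. Formulas are built from $\mathbf{true}$, $\mathbf{false}$, variables, and literals $p,\neg p$ with $p\in\id{AP}\cup\id{Nom}$, by means of $\wedge$, $\vee$, $\mu y$, $\nu y$ and two modalities. These are the \emph{atleast} formulas $\tpl{m,\alpha}\chi$ and the \emph{allbut} formulas $[m,\alpha]\chi$, whose \emph{grade} $m\geq0$ is written in binary. We omit the grade when it is $0$.

A \emph{Kripke structure} $\K=\tpl{W,W_0,R,L}$ has a finite nonempty set $W_0\subseteq W$ of initial states, or \emph{roots}, relations $R(a)\subseteq W\times W$, and labels $L(u)\subseteq\id{AP}\cup\id{Nom}$. Each nominal labels exactly one state, which is a root. A \emph{transition} is a pair that lies in some $R(a)$, and it \emph{carries} the set of all such $a$. We let $R(a^-)$ be the converse of $R(a)$, and call $v$ an \emph{$\alpha$-neighbor} of $u$ if $(u,v)\in R(\alpha)$. The formula $\tpl{m,\alpha}\chi$ holds at $u$ if more than $m$ of its $\alpha$-neighbors satisfy $\chi$. The formula $[m,\alpha]\chi$ holds at $u$ if at most $m$ of them fail $\chi$. The other constructs have their usual meaning. Negation is obtained by dualization.

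Following \cite{FMP08}, $\K$ \emph{satisfies} a sentence $\varphi$ if $\varphi$ holds at some root. A particular root can be singled out by a nominal. Throughout, $\psi$ is the negation of $\varphi$ and $n$ is its length. Thus $\K$ violates $\varphi$ iff $\psi$ holds at all roots.

\subsection{Witnesses}
We assume that no variable is bound twice in $\psi$. There are at most $n$ subformulas, and all grades are below $2^n$. Give each variable a priority in $\{1,\dots,2n\}$, odd for $\mu$ and even for $\nu$, with outer binders receiving larger priorities. All other subformulas have priority $0$.

A \emph{witness} on $\K$ is a directed graph whose vertices, called \emph{positions}, are some of the pairs $(u,\chi)$ of a state and a subformula. A position has the priority of its subformula. Every infinite path must be accepting, and the arcs leaving a position $(u,\chi)$ must be exactly as follows.
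\begin{itemize}
\item If $\chi$ is a constant or a literal, then it is true at $u$ and there are no arcs.
\item If $\chi$ is a conjunction, there are arcs to both conjuncts at $u$. If it is a disjunction, there is an arc to one disjunct at $u$.
\item If $\chi$ is a fixpoint formula or its variable, there is an arc to the body of that formula at $u$.
\item If $\chi$ is $\tpl{m,\alpha}\chi'$ or $[m,\alpha]\chi'$, there are arcs to $(v,\chi')$ for all $v$ in a set $X$ of $\alpha$-neighbors of $u$. In the first case $|X|=m+1$. In the second, $X$ omits at most $m$ of the $\alpha$-neighbors.
\end{itemize}
The next lemma is standard; compare the pre-models of \cite{BLMV08}.

\begin{lemma}\label{lem:wit}
The sentence $\psi$ holds at all roots of $\K$ iff some witness contains $(o,\psi)$ for every root $o$.
\end{lemma}

\begin{proof}
Add a new state for every set $X\subseteq W$, and a program $e$ leading from $X$ to its elements. For each modal subformula $\chi$, add a program $e_\chi$ leading from $u$ to every set $X$ allowed above for $(u,\chi)$. Replacing the modality of each $\chi$ by $\tpl{e_\chi}[e]$ gives an ordinary $\mu$-calculus sentence that agrees with $\psi$ on $W$. This sentence holds at a state iff Eve wins its evaluation game from there, and she has a single positional strategy that wins on her whole winning region \cite{EJ91,Zie98}. After contracting the positions at the new states, such a strategy yields a witness. Conversely, a witness describes a winning strategy.
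\end{proof}

\section{Fully Enriched $\mu$-calculus Module Checking}\label{sec:mod}

A \emph{module} $\M$ is a Kripke structure in which every state has finitely many successors, and whose states are divided into \emph{system states} and \emph{environment states}. At an environment state with successors, a \emph{legal choice} is any nonempty set of successors. At every other state, the only legal choice is the set of all successors.

An \emph{execution} of $\M$ is a Kripke structure generated as follows. Its states are paths of $\M$, each labeled as its last state. Its roots are the one-element paths $o\in W_0$. For each path $u$ generated, ending in $w$, a legal choice at $w$ is made, which may depend on all of $u$. Each chosen successor $w'$ gives a transition from $u$, carrying the same programs as $(w,w')$. This transition leads to the root $w'$ if $w'\in W_0$, and to the new path $uw'$ otherwise.

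These are the quasi-forests of the set $\exec(\M)$ of \cite{FMP08}. A root may have infinitely many predecessors, while every other state has one. We write $\M\models_r\varphi$ if all executions satisfy $\varphi$, and \emph{module checking} is the problem of deciding this. The number of roots is always denoted by $r$.

\subsection{Open pushdown systems of order $k$}\label{sub:opd}
Fix $k\geq1$. We use the stacks with links of \cite{BCH+21}. A $1$-stack is a sequence of symbols above a bottom symbol, and a $(j+1)$-stack is a nonempty sequence of $j$-stacks. One can push a symbol, together with a link to a lower part of the stack, or rewrite the top symbol. For $2\le j\le k$, the operation $\id{push}_j$ copies the top $(j-1)$-stack. The \emph{destructive} operations are $\id{pop}_1,\dots,\id{pop}_k$, where $\id{pop}_j$ removes the top entry of the top $j$-stack, and $\id{collapse}$, which cuts the stack back to the target of the top link. An operation may be undefined.

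Two facts are immediate from these definitions. First, a stack is determined by its top symbol and by the results, defined or not, of the destructive operations. Indeed, $\id{pop}_j$ reveals all entries of the top $j$-stack but the last, and $\id{collapse}$ reveals the top link. Second, repeated destructive operations only truncate a stack at one of its symbols, so they produce no more stacks than it has symbols.

An \emph{open pushdown system of order $k$} ($k$-OPD) $\Sys$ has finitely many control states, stack symbols and rules. A \emph{configuration} consists of a control state and a $k$-stack. A rule $(q,A,q',\theta,\Pi)$ applies in control state $q$ with top symbol $A$, provided the sequence of operations $\theta$ is defined. It performs $\theta$ and enters $q'$, and the resulting transition carries the nonempty set $\Pi\subseteq\id{Prog}$. We take the rules to be presented without duplication: two rules never give the same transition.

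Propositions, and membership in the environment, depend on the control state and the top symbol. There are finitely many initial configurations, each given by a control state and a sequence of operations that builds its stack from the empty one. As $k$ is fixed, these stacks have polynomially many symbols. Each nominal names an initial configuration. The configurations form a module $\M_\Sys$, and $|\Sys|$ is the length of the description of $\Sys$. The OPD of \cite{FMP08}, whose rules replace the top symbol by a word, become $1$-OPD once rules that differ only in their program are grouped together.

\section{Tree Automata}\label{sec:aut}

\subsection{Known results}
We abbreviate nondeterministic parity automata on labeled trees by NPT, and we allow them several initial states. A two-way alternating automaton may send copies of itself to the current node, to its children and to its parent.

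\begin{prop}[\cite{Var98}]\label{prop:var}
A two-way alternating parity tree automaton with $s$ states has an equivalent NPT with $2^{\poly(s)}$ states and $\poly(s)$ priorities. It can be built in time polynomial in $2^{\poly(s)}$ and the size of the given automaton.
\end{prop}

\begin{prop}[\cite{CJK+17}]\label{prop:fin}
A parity game with $v$ positions and $p$ priorities can be solved in time $v^{O(1)}2^{\poly(p)}$.
\end{prop}

\begin{prop}[\cite{BCH+21}]\label{prop:cpd}
Fix $k\geq1$. Consider a parity game on the configurations of an order-$k$ collapsible pushdown automaton of size $v$, with owners and priorities attached to control states. Its winner from the initial configuration can be computed in time $\exp_k(v^{O(1)})$.
\end{prop}

The games of \cite{BCH+21} have no dead ends. This is no restriction: if a marked guard is kept at the bottom of every stack of every order, an undefined operation can be detected and the play sent to a sink.

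\subsection{Codes}
We describe structures by trees with reusable names, in the manner of \cite{GW99}. Fix a set $O$ of $r$ labeled roots and a set of $d$ \emph{names}. A \emph{letter} contains at most one \emph{declaration} $(i,\lambda)$, where $i$ is a name and $\lambda\subseteq\id{AP}$. It also contains at most one \emph{edge} $(i,\Pi,j)$, where $i,j$ are names or roots and $\emptyset\neq\Pi\subseteq\id{Prog}$. A letter with neither is \emph{blank}.

Let $t$ be a tree labeled by letters. At a node $x$, a name \emph{denotes} the nearest ancestor of $x$ that declares it, if there is one; here $x$ counts as its own ancestor. A root denotes itself. We call $t$ a \emph{code} if both ends of every edge denote something, and no two edges denote the same ordered pair.

A code defines a Kripke structure $\K_t$. Its states are the roots and the declaring nodes, the latter labeled by their sets $\lambda$. Each edge gives one transition, carrying $\Pi$. A state $u$ is \emph{visible} at the nodes where it is denoted. These nodes form a connected set, whose highest node $\id{top}(u)$ is $\varepsilon$ if $u$ is a root and $u$ otherwise.

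\subsection{Rankings}
The following variant of the progress measures of \cite{Jur00} controls the paths that keep returning to a finite set. Its range depends only on that set, although the graph may be infinite.

Let $G$ be a directed graph whose vertices have priorities at most $2n$, and let $Z$ be a finite set of vertices. A \emph{ranking} of $(G,Z)$ consists of maps $\rho_p$ from vertices to natural numbers, one for each odd $p<2n$, such that:
\begin{itemize}
\item $\rho_p$ is even on $Z$;
\item $\rho_p(v)\geq\rho_p(v')$ for every arc $v\to v'$ where $v$ has priority at most $p$;
\item if $v$ has priority exactly $p$, then this inequality is strict or $\rho_p(v)$ is odd.
\end{itemize}

\begin{lemma}\label{lem:rank}
If $(G,Z)$ has a ranking, then every path that visits $Z$ infinitely often is accepting. If every infinite path of $G$ is accepting, then $(G,Z)$ has a ranking with values at most $2|Z|+1$.
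\end{lemma}

\begin{proof}
Suppose that the largest priority recurring on a path is an odd number $p$. Then $\rho_p$ is eventually constant on the path. The constant is odd because $p$ recurs, so the path visits $Z$ only finitely often.

For the second statement, fix $p$ and keep only the arcs whose source has priority at most $p$. Call an arc \emph{critical} if its source has priority $p$. Let $Z(v)$ be the set of elements of $Z$ reachable from $v$, possibly by the empty path. Let $Z'(v)\subseteq Z(v)$ consist of those reachable by a path with a critical arc. Put
\[
\rho_p(v)=\begin{cases}2|Z(v)|+1&\text{if }Z'(v)=Z(v),\\ 2|Z(v)|&\text{otherwise.}\end{cases}
\]
Every $z\in Z$ lies in $Z(z)\setminus Z'(z)$, since repeating a cycle with a critical arc would give a path that is not accepting. So $\rho_p(z)$ is even.

Consider a remaining arc $v\to v'$. We have $Z(v')\subseteq Z(v)$ and $Z'(v')\subseteq Z'(v)$. If the first inclusion is strict, then $\rho_p(v)>\rho_p(v')$. Otherwise the second inclusion gives $\rho_p(v)\geq\rho_p(v')$. If in this last case the arc is critical, then $Z(v)=Z(v')\subseteq Z'(v)$, so $\rho_p(v)$ is odd.
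\end{proof}

\subsection{Annotations}
A \emph{type} consists of a set $P$ of subformulas, a chosen disjunct for each disjunction in $P$, and a rank in $\{0,\dots,2rn+1\}$ for each member of $P$ and each odd $p<2n$. There are at most $4^n(2rn+2)^{n^2}\le(r+1)^{\poly(n)}$ types. An \emph{annotation} of a code $t$ specifies:
\begin{itemize}
\item a type for each state $u$ of $\K_t$, whose set of subformulas we write $P(u)$;
\item a set $U(x)$ of modal subformulas for each node $x$;
\item a \emph{counter} $c(x,u,\chi)\in\{0,\dots,2^n\}$ for each node $x$, each state $u$ visible at $x$, and each modal subformula $\chi$.
\end{itemize}
The \emph{root vector} at $x$ is the tuple of the counters $c(x,o,\chi)$ with $o\in O$.

An annotation defines a graph $G$. Its positions are the pairs $(u,\chi)$ with $\chi\in P(u)$. Let $Z$ be the set of positions at roots, so that $|Z|\leq rn$. The arcs leaving non-modal positions are as in a witness, with the chosen disjuncts.

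Now let $(u,\chi)$ be a modal position with program $\alpha$ and argument $\chi'$, and let $x$ be a node whose edge has the set of programs $\Pi$. We say that $(u,\chi)$ \emph{meets $x$ with target $v$} if, for some $a\in\Pi$, either $\alpha=a$ and the edge denotes $(u,v)$, or $\alpha=a^-$ and it denotes $(v,u)$. If moreover $\chi\in U(x)$, then $x$ \emph{creates} the arc $(u,\chi)\to(v,\chi')$ of $G$. An atleast position is \emph{charged} at the nodes $x$ that it meets with $\chi\in U(x)$. An allbut position is charged at the nodes $x$ that it meets with $\chi\notin U(x)$.

Since $t$ is a code, the nodes met by $(u,\chi)$ correspond bijectively to the $\alpha$-neighbors of $u$. Hence charges count the neighbors selected by an atleast position, and the neighbors omitted by an allbut position. The annotation is \emph{valid} if the following hold.
\begin{itemize}
\item[(A1)] We have $\psi\in P(o)$ for every root $o$. The constants and literals in $P(u)$ are true at $u$. Every arc ends in a position. The ranks form a ranking of $(G,Z)$.
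\item[(A2)] Each counter $c(x,u,\chi)$ is the sum of the counters $c(y,u,\chi)$ over the children $y$ of $x$ where $u$ is visible, plus $1$ if $(u,\chi)$ is a position charged at $x$. For a position of grade $m$, the counter at $\id{top}(u)$ is $m+1$ in the atleast case and at most $m$ in the allbut case.
\item[(A3)] No counter $c(\cdot,u,\chi)$ stays defined and positive along an infinite downward path.
\item[(A4)] Every infinite path of $G$ that avoids $Z$ is accepting.
\end{itemize}

\begin{lemma}\label{lem:ann}
The sentence $\psi$ holds at all roots of $\K_t$ iff $t$ has a valid annotation. A valid annotation contains at most $rn2^{n+1}$ different root vectors.
\end{lemma}

\begin{proof}
Take a valid annotation and fix $u$ and $\chi$. By (A2) the counter never increases downwards, and there is no charge at or below a node where it is $0$. By (A3) and K\"onig's lemma, it is positive at only finitely many nodes. Induction over these nodes shows that $c(x,u,\chi)$ is the number of charges of $(u,\chi)$ at or below $x$. So, by (A2), the modal positions have the arcs required of a witness. A path that visits $Z$ infinitely often is accepting by Lemma~\ref{lem:rank}, and (A4) applies to a suffix of any other infinite path. With (A1), this shows that $G$ is a witness, and Lemma~\ref{lem:wit} applies.

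Conversely, take a witness from Lemma~\ref{lem:wit} and a ranking of it from Lemma~\ref{lem:rank}. They determine the types. For given $x$ and $\chi$, at most one position $(u,\chi)$ meets $x$. Put $\chi$ in $U(x)$ iff there is one, with target $v$ say, and the witness has the arc $(u,\chi)\to(v,\chi')$. Then $G$ is the given witness. Let the counters be the true numbers of charges. Each position has at most $2^n$ charges, so its counter eventually vanishes on every downward path. The annotation is therefore valid.

Finally, in a valid annotation let $X$ be the set of nodes at which some position of $Z$ is charged. Then $|X|\leq rn2^n$. The root vector at $x$ is determined by the set of elements of $X$ at or below $x$. Any two of these sets are nested or disjoint, so there are at most $\max(1,2|X|)$ of them, the empty set included.
\end{proof}

\subsection{From formulas to automata}
A \emph{guess} $g$ consists of a type for each root and a nonempty set $V$ of root vectors. An annotation \emph{follows} $g$ if it gives these types to the roots and uses only root vectors from $V$. The guess is \emph{small} if $|V|\leq rn2^{n+1}$, and \emph{full} if $V$ contains all vectors. There are $2^{\poly(n+r)}$ full guesses, each with $|V|\le 2^{\poly(n+r)}$. A small guess can be written with $\poly(r2^n)$ bits.

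\begin{lemma}\label{lem:aut}
For each guess $g$ there is an NPT $\A_g$ with at most $N_g=|V|\cdot(r+1)^{\poly(n+d)}$ states and $\poly(n+d)$ priorities, such that the following are equivalent for every code $t$:
\begin{enumerate}
\item $\psi$ holds at all roots of $\K_t$;
\item $\A_g$ accepts $t$ for some small guess $g$;
\item $\A_g$ accepts $t$ for some full guess $g$.
\end{enumerate}
The states of $\A_g$, and its transitions on a given letter, can be listed in time polynomial in $N_g$ and the length of the letter.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ann}, it suffices that $\A_g$ accept a code iff the code has a valid annotation that follows $g$.

The automaton guesses the annotation. At a node $x$ it stores a \emph{record}, consisting of the name declared at $x$, the set $U(x)$, the root vector, and the type and counters of the state denoted by each name. There are $|V|\cdot(r+1)^{\poly(n+d)}$ records. Conditions (A1) and (A2) only relate $g$, the labels of the roots, the letter at a node, and the records of that node and its children. The same is true of the requirement that a name keep its type until it is declared again. All of this is enforced by the initial states and the transitions.

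For (A3) and (A4) we use a two-way automaton $\B$ with universal branching only. At $x$ it reads the following \emph{sketch}, which is determined by the same local data:
\begin{itemize}
\item the names declared at $x$ and at its two children;
\item the arcs between non-root positions that are created at $x$ or leave a non-modal position of a state visible at $x$, with states written as names;
\item the names that have a positive counter at $x$, and whether the root vector is zero.
\end{itemize}
There are $2^{\poly(n+d)}$ sketches, independently of $r$.

A state of priority $0$ visits all nodes. At each node it starts a copy for every pair $(i,\chi)$ of a name and a subformula. Such a copy moves, with priority $0$, to each child that does not declare $i$. It also moves with priority $0$ to the parent, if there is one and the current node does not declare $i$. It thus ranges over the nodes where its state is visible. In addition, for every arc $(i,\chi)\to(j,\chi')$ in the current sketch, it continues as $(j,\chi')$ and signals the priority of $\chi$.

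A branch of the run that follows finitely many arcs is accepting. A branch that follows infinitely many traces a path of $G$ avoiding $Z$, and is accepting iff that path is. Every such path is traced by some branch. So these copies check (A4).

Further copies, of priority $1$, start at every node. The copy for a name $i$ descends as long as $i$ is not declared again and has a positive counter. Another copy descends as long as the root vector is nonzero. Counters are finite in number at each node and never increase downwards, so an infinite descent exists iff (A3) fails.

The automaton $\B$ has $\poly(n+d)$ states. We turn it into an NPT by Proposition~\ref{prop:var}, and let $\A_g$ run this NPT on the sketches alongside the records.
\end{proof}

\section{Deciding Fully Enriched $\mu$-calculus Module Checking}\label{sec:fin}

We first reduce module checking to parity games. The reduction applies to any module $\M$, finite or not, that comes with partial functions $\id{next}_1,\dots,\id{next}_h$, called \emph{moves}, which enumerate the successors of each state without repetition. The \emph{outcome} of move $j$ at $w$ tells whether $\id{next}_j(w)$ is defined. If it is, the outcome also gives the programs of the transition, and either the root reached or the label of the non-root state reached.

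Every execution has a \emph{standard code}, with $O=W_0$ and two names. A non-root state receives the name $1$ or $2$ according to the parity of its length as a path. The code starts with a rightward path of $r$ blank nodes, whose left children are nodes $\tpl{o,1}$, one for each root $o$. Each state $u$ of the execution has nodes $\tpl{u,1},\dots,\tpl{u,h+1}$, each the right child of the previous one.

Suppose that move $j$ is enabled at $u$ and leads to $v$. Then $\tpl{u,j}$ contains the edge from $u$ to $v$. If $v$ is not a root, then $\tpl{u,j}$ also declares $v$, and its left child is $\tpl{v,1}$. All remaining nodes are blank. The nodes $\tpl{u,j}$ never declare the name of $u$, so this is a code of the execution.

In the game $\G(\M,g)$, Eve builds a standard code together with a run of $\A_g$, and Adam chooses a branch. Eve begins by picking an initial state of $\A_g$. A game position contains a state of $\A_g$, which determines its priority, and a description of the current node. A node $\tpl{u,j}$ is described by the last state $w$ of $u$, the name of $u$ (or $u$ itself if it is a root), the index $j$, and two bits. The bits tell whether some earlier move at $u$ was defined and whether some was enabled. Any other node is described by its index on the initial path, or as lying in a blank subtree.

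At $\tpl{u,j}$ with $j\leq h$, if move $j$ is defined, Eve decides whether to enable it. She must do so if $w$ is a system state. Her decision and the outcome determine the letter. At $\tpl{u,h+1}$ she loses if some move was defined and none was enabled. At every node she then picks a transition of $\A_g$ on the letter, and Adam picks a child.

\begin{lemma}\label{lem:game}
We have $\M\not\models_r\varphi$ iff Eve wins $\G(\M,g)$ for some small guess $g$. The same holds with full guesses.
\end{lemma}

\begin{proof}
A strategy of Eve that never loses at a node $\tpl{u,h+1}$ is the same thing as the standard code of an execution together with a run of $\A_g$ on it. The plays that follow the strategy are the branches of the run. So Eve wins iff $\A_g$ accepts the standard code of some execution, and Lemma~\ref{lem:aut} applies.
\end{proof}

Let $\M$ now be finite, and let $\id{next}_j(w)$ be the $j$-th successor of $w$. The game has size polynomial in $|\M|+N_g$ and has $\poly(n)$ priorities. By Proposition~\ref{prop:fin}, trying all full guesses takes time $|\M|^{O(1)}2^{\poly(n+r)}$. If $\varphi$ is fixed, then a small guess has polynomial length, and its game has polynomial size and a bounded number of priorities. Hence $\M\not\models_r\varphi$ is then in NP.

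We turn to lower bounds. CTL module checking is \EXP-hard, and \textsc{Ptime}-hard for a fixed formula \cite{KVW01}. These bounds carry over with $r=1$. Indeed, CTL translates linearly into the $\mu$-calculus, and executions are trees once the root is replaced by a fresh copy with no incoming transitions.

For coNP-hardness, take a propositional formula in conjunctive normal form. We build a module with one program $a$. A root labeled $\id{start}$ leads to one state for each clause. Each clause leads to its literals, of which the positive ones are labeled $\id{pos}$, and each literal leads to its variable. The variables are roots, and they are the only environment states. Each of them leads to two sinks, exactly one of which is labeled $\id{one}$. Let
\[
\psi=\neg\id{start}\vee[a]\tpl{a}\big((\id{pos}\wedge[a][a]\id{one})\vee(\neg\id{pos}\wedge[a][a]\neg\id{one})\big).
\]
A variable occurs only once in an execution, because it is a root. An execution therefore amounts to a partial assignment, in which a variable is unassigned if both sinks are enabled. The sentence $\psi$ holds at all roots iff this assignment makes a literal of every clause true. So $\M\not\models_r\neg\psi$ iff the given formula is satisfiable. We have proved the following.

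\begin{theorem}\label{thm:fin}
Fully enriched $\mu$-calculus module checking of finite modules is \EXP-complete, and is solvable in time $|\M|^{O(1)}2^{\poly(|\varphi|+r)}$. For every fixed formula it is in coNP, and in \textsc{Ptime} if $r$ is bounded. Each of these last two bounds is tight for some fixed formula.
\end{theorem}

\section{Deciding Fully Enriched $\mu$-calculus Pushdown Module Checking}\label{sec:pd}

\subsection{The upper bound}
Let $\Sys$ be a $k$-OPD, and take its rules as the moves of $\M_\Sys$. We would like to play $\G(\M_\Sys,g)$ on the stack of $\Sys$, keeping everything else in the control. The obstacle is that the top symbol does not determine the outcome of a move, since the whole stack is needed to recognize a root. We therefore let Eve announce the outcome, and let Adam challenge her.

A \emph{test} is a Boolean combination of conditions on the control state, conditions on the top symbol, and statements ``$\theta$ is defined and the test $T$ holds after it''. A test can be decided by a game of finite duration. Eve resolves disjunctions, Adam resolves conjunctions, and negation exchanges the players. For the last kind of statement, the player who asserts it must perform $\theta$, and is stuck if it is undefined. The size of this game is polynomial in $|\Sys|$ and the size of the test, with shared subtests counted once.

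For a stack $s$, define a test $\id{Eq}_s$ recursively. It says that the top symbol is that of $s$, and that each destructive operation $\theta$ behaves as on $s$. That is, $\theta$ is undefined if $\theta(s)$ is, and otherwise it is defined and $\id{Eq}_{\theta(s)}$ holds after it. By the two facts in Section~\ref{sub:opd}, $\id{Eq}_s$ holds exactly of $s$, and its size is polynomial in that of $s$. Hence each of the polynomially many possible outcomes of a rule is expressed by a test of polynomial size.

We now implement $\G(\M_\Sys,g)$ by an order-$k$ collapsible pushdown automaton. The stack is empty on the initial path of the code. When Adam enters $\tpl{o,1}$, the stack of $o$ is built. At $\tpl{u,j}$ with $j\le h$, Eve announces the outcome of rule $j$. Adam either enters the corresponding test, which then decides the play, or lets the round proceed with that outcome. The rule is applied to the stack only if he then moves to the left child and this child represents a new state. All auxiliary control states have priority $0$.

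Adam wins by challenging a false announcement and loses by challenging a true one. So this game has the same winner as $\G(\M_\Sys,g)$. For a small guess its size is $|\Sys|^{O(1)}(r+1)^{\poly(n)}$, and there are at most $\exp_1((r+1)^{\poly(n)})$ small guesses. Lemma~\ref{lem:game} and Proposition~\ref{prop:cpd} give the following.

\begin{lemma}\label{lem:up}
For fixed $k\geq1$, one can decide whether $\M_\Sys\models_r\varphi$ in time
\[
\exp_k\big(|\Sys|^{O(1)}(r+1)^{\poly(|\varphi|)}\big).
\]
\end{lemma}

\subsection{The lower bounds}
All our lower bounds come from one simulation of the following machines.

\begin{prop}[\cite{Eng91}]\label{prop:eng}
Let $k\geq1$ and $s(m)\geq\log m$. Alternating machines with a two-way read-only input of length $m$, a work tape of size $O(s(m))$, and an order-$k$ pushdown without links accept exactly the languages in $\bigcup_{c>0}\mathrm{DTIME}(\exp_{k+1}(c\cdot s(m)))$.
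\end{prop}

Let $T$ be such a machine, with a binary work tape, and let $x$ be an input of length $m$. We may assume that $T$ never attempts an undefined operation and that it loops instead of halting. It accepts iff the existential player can force a visit to an accepting state. Cut the work tape into $\ell$ \emph{cells} of equal length, and let $B$ be the set of possible contents of a cell.

We define a $k$-OPD $\Sys_x$, with one program $\id{step}$, whose stack is that of $T$. It simulates each step of $T$ by a \emph{block} of $2\ell+1$ configurations. For each cell in turn, an environment configuration chooses some $b\in B$, and the next configuration, which belongs to the system, \emph{displays} $b$. The last configuration of the block performs a transition of $T$, using the contents displayed for the cell under the head. It belongs to the system if the state of $T$ is universal, and to the environment otherwise.

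The control stores the state and head positions of $T$, the position in the block, the contents being displayed, and the contents displayed for the cell under the head. It also stores the previous transition, together with the index and the new contents of the cell on which that transition wrote. For that cell, only these contents may be chosen. In the first block, which has no previous transition, only the initial contents may be chosen. The only root is the first configuration of this block. It is labeled $\id{start}$ and is never entered again. A configuration is labeled $\id{acc}$ if the state of $T$ is accepting, and $\id{keep}$ if it displays a cell that is not under the head.

Call an execution \emph{faithful} if, whenever a $\id{keep}$ state displays $b$, all states $2\ell+1$ steps below it also display $b$.

\begin{lemma}\label{lem:sim}
The machine $T$ accepts $x$ iff $\Sys_x$ has a faithful execution whose root satisfies $\psi_{\id{acc}}=\neg\id{start}\vee\mu y.(\id{acc}\vee[\id{step}]y)$.
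\end{lemma}

\begin{proof}
If $T$ accepts, let the environment enable only the true contents of each cell and the transitions of a winning strategy. This execution is faithful, and all its paths reach $\id{acc}$.

Conversely, along any path of a faithful execution, each block displays the true tape. This follows by induction, since the control enforces the cell just written and faithfulness enforces the others. So all paths are computations of $T$. The execution keeps every transition at universal states and at least one at existential states. If all its paths reach $\id{acc}$, then $T$ accepts.
\end{proof}

First let the tape have logarithmic size and take $\ell=1$. Then $\Sys_x$ has polynomial size and no $\id{keep}$ states, so every execution is faithful. By Proposition~\ref{prop:eng}, module checking against the fixed formula $\neg\psi_{\id{acc}}$ is $k$-\EXP-hard. This is essentially the bound of \cite{CW07} for reachability games.

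Next let the tape have polynomial size and take $B=\{0,1\}$. Again $\Sys_x$ has polynomial size. Label by $\id{one}$ the configurations that display $1$. In the style of \cite{FL79}, faithfulness is expressed by the CTL formula
\[
\mathrm{AG}\big(\id{keep}\to(\id{one}\to\mathrm{AX}^{2\ell+1}\id{one})\wedge(\neg\id{one}\to\mathrm{AX}^{2\ell+1}\neg\id{one})\big).
\]
Let $\varphi$ be the negation of its conjunction with $\mathrm{AF}\,\id{acc}$. Then $T$ rejects $x$ iff $\M_{\Sys_x}\models_r\varphi$. By Proposition~\ref{prop:eng}, the problem is $(k+1)$-\EXP-hard. Together with Lemma~\ref{lem:up}, this proves our main result.

\begin{theorem}\label{thm:pd}
For every $k\geq1$, Fully enriched $\mu$-calculus module checking of $k$-OPD is $(k+1)$-\EXP-complete. It is in $k$-\EXP{} for every fixed formula, and $k$-\EXP-hard for some fixed formula. Both lower bounds hold for CTL and for systems with one root and no collapse.
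\end{theorem}

When $r$ is bounded, Lemma~\ref{lem:up} gives time $\exp_k(|\Sys|^{c}\,2^{\poly(|\varphi|)})$, with $c$ independent of $\varphi$. No bound of this shape holds in general. The reason is that inverse programs let a fixed formula use the roots as data values.

\begin{theorem}\label{thm:deg}
For all $k,c\geq1$ there is a sentence $\varphi$, with inverse programs but without nominals or positive grades, such that module checking of $k$-OPD against $\varphi$ is not solvable in time $O(\exp_k(|\Sys|^c))$. Hence no algorithm runs in time $\exp_k(f(|\varphi|)\,|\Sys|^{O(1)})$, for any function $f$.
\end{theorem}

\begin{proof}
By the time hierarchy theorem, some language in $k$-\EXP{} is not decidable in time $O(\exp_k(m^{8c}))$. By Proposition~\ref{prop:eng}, it is accepted by a machine $T$ with a logarithmic tape. Use cells of $\lceil\log m\rceil$ bits. Then $|B|\leq2m$, and $\ell$ can be taken to depend only on $T$. Order $B$ linearly.

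Extend $\Sys_x$ by a system control state $v_b$ for each $b\in B$. The configuration $o_b$ formed by $v_b$ and the empty stack is a new root. We add three programs, with the following rules.
\begin{itemize}
\item A configuration displaying $b$ has a $\id{val}$-transition to $v_b$ that leaves the stack unchanged.
\item In $v_b$, each of $\id{pop}_1,\dots,\id{pop}_k$ gives a $\id{val}$-transition that stays in $v_b$.
\item From $v_b$ there is an $\id{up}$-transition to each $v_{b'}$ with $b'>b$, and a $\id{down}$-transition to each $v_{b'}$ with $b'<b$. They leave the stack unchanged.
\end{itemize}
The environment can disable none of these transitions. Say that a state of an execution has \emph{value} $b$ if it displays $b$ or has control state $v_b$. The two ends of a $\id{val}$-transition have the same value. Moreover, every state displaying $b$ has a $\id{val}$-path to $o_b$, because some pop is defined on every nonempty stack.

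For $\delta\in\{\id{up},\id{down}\}$, let $\leadsto_\delta$ be the composite relation
\[
(\id{val}^-)^*\,;\ \id{keep}?\,;\ \id{step}^{2\ell+1}\,;\ \id{val}^*\,;\ \delta ,
\]
where $\id{keep}?$ is the identity on $\id{keep}$ states. It relates only states that have values. In a faithful execution, $\leadsto_{\id{up}}$ strictly increases the value and $\leadsto_{\id{down}}$ strictly decreases it, so neither has an infinite chain. In an unfaithful execution, some $\id{keep}$ state displays $b$ while a state $2\ell+1$ steps below displays $b'\neq b$. Then $o_b\leadsto_\delta o_b$, with $\delta=\id{up}$ if $b'<b$ and $\delta=\id{down}$ otherwise.

Write $[\alpha^*]\chi$ for $\nu z.(\chi\wedge[\alpha]z)$, with $z$ fresh. The sentence
\[
\psi_\delta=\mu y.\,[(\id{val}^-)^*]\big(\neg\id{keep}\vee[\id{step}]^{2\ell+1}[\id{val}^*][\delta]y\big)
\]
holds exactly where no infinite $\leadsto_\delta$-chain starts. So an execution is faithful iff $\psi_{\id{up}}\wedge\psi_{\id{down}}$ holds at all roots.

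Let $\varphi=\neg(\psi_{\id{acc}}\wedge\psi_{\id{up}}\wedge\psi_{\id{down}})$, which depends only on $T$. The new rules do not affect the $\id{step}$-transitions, and $\psi_{\id{acc}}$ is trivially true at the new roots. By Lemma~\ref{lem:sim}, $T$ rejects $x$ iff all executions of the extended system satisfy $\varphi$.

Up to a constant amount of information, the control stores two head positions and three cell contents. So there are $O(m^5)$ control states and $O(m^6)$ rules, and the system has size $O(m^7)$ and is computable in polynomial time. An algorithm running in time $O(\exp_k(|\Sys|^c))$ would thus decide the language in time $O(\exp_k(m^{8c}))$, a contradiction.
\end{proof}

\section{Module Checking with Merged Histories}\label{sec:fold}

Theorem~\ref{thm:fin} does not conflict with the tiling reduction of \cite[Theorem~4]{FMP08}. That reduction needs a grid among the behaviors of the module. A grid is not an execution, since infinitely many of its points have two predecessors. The problem is introduced there as a memoryless restriction of $\exec(\M)$, but this restriction alone is harmless. A finite module has exponentially many memoryless environments, and Theorem~\ref{thm:fin} applies to the closed system that each of them leaves. What the reduction uses is that different histories may be merged. We show that the problem stays in \EXP{} when merging is allowed but the treewidth is bounded.

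A \emph{folding} of a finite module $\M$ is a countable Kripke structure with set of roots $W_0$ that has a map $f$ to the states of $\M$ with the following properties.
\begin{itemize}
\item It fixes the roots and sends no other state to a root.
\item It preserves labels, and the programs carried by transitions.
\item It maps the successors of each state $u$ bijectively onto a legal choice at $f(u)$.
\end{itemize}
The \emph{width} of a folding is the treewidth of its underlying graph after the roots are deleted. Executions are foldings of width at most $1$.

\begin{theorem}\label{thm:fold}
Given a finite module $\M$, a Fully enriched $\mu$-calculus sentence $\varphi$, and $b\geq1$ in unary, it is \EXP-complete to decide whether all foldings of $\M$ of width at most $b$ satisfy $\varphi$.
\end{theorem}

\begin{proof}
Every folding unwinds to an execution that satisfies the same CTL formulas, so hardness follows from \cite{KVW01}.

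A folding has width at most $b$ iff it has a code with $d=b+1$ names. In one direction, the sets of visible non-root states form a tree decomposition. In the other, take a countable tree decomposition and make it binary by duplicating bags. Name the states from the top down, so that members of a bag have different names. Replace each tree node by a path. This path declares the states that first appear there, and then lists the transitions for which this is the highest bag containing all their non-root ends.

The codes of foldings are recognized by an automaton of size $2^{\poly(|\M|+d)}$. It guesses $f(u)$ and a legal choice at $f(u)$ when $u$ is declared, or at the start if $u$ is a root. For each visible $u$ it stores $f(u)$ and the set $D(u)$ of chosen successors that the current subtree still owes. Each edge must denote some pair $(u,v)$, must carry the programs of $(f(u),f(v))$, and must use up an element $f(v)$ of $D(u)$. The rest of each set $D(u)$ is partitioned among the children where $u$ is visible. On every branch, each name and each root must infinitely often be declared or owe nothing. This generalized B\"uchi condition ensures that every chosen successor is supplied exactly once. In particular, no pair is denoted twice.

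Intersect this automaton with $\A_g$, for each full guess $g$. We obtain exponentially many NPT, each of exponential size and with polynomially many priorities. By Lemma~\ref{lem:aut}, the answer is positive iff all of them are empty, which Proposition~\ref{prop:fin} decides in exponential time.
\end{proof}

\section{Notes on Pushdown Model Checking}\label{sec:mc}

In model checking, the formula is evaluated on the configuration graph itself, so an inverse program ranges over all predecessors of a configuration. The table in \cite[Section~8]{FMP08} gives a 2-\EXP{} bound for pushdown systems with graded modalities, and leaves the four pushdown entries with inverse programs open. Inverse programs without grades were later handled in \EXP{} by Hague and Ong \cite{HO10}. For graded modalities on finite structures, see \cite{HS19}.

Lemma~\ref{lem:aut} settles all the pushdown entries at once, and also accommodates a memoryless environment. A \emph{memoryless pruning} of a module is obtained by fixing one legal choice at each state and deleting all other transitions, with no unwinding.

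\begin{theorem}\label{thm:mc}
Given an OPD $\Sys$ in the sense of \cite{FMP08} and a Fully enriched $\mu$-calculus sentence $\varphi$, it is \EXP-complete to decide whether all memoryless prunings of $\M_\Sys$ satisfy $\varphi$. So is the special case of deciding whether $\M_\Sys$ satisfies $\varphi$.
\end{theorem}

\begin{proof}
Hardness holds for the ordinary $\mu$-calculus with no environment states \cite{Wal01}. For the upper bound, write stacks as words with the top symbol first. Let $\ell\geq1$ bound the lengths of the initial stacks and of the words in the rules.

We build a code of $\M_\Sys$ with one \emph{segment} for each word $s$ that is empty or a stack. The segment is a path of nodes, followed by a finite blank tree that leads to the segments of the stacks $As$. It first declares every non-initial configuration $(q,As)$, under the name $(q,A,|s|\bmod(\ell+1))$.

The ends of a transition $(q,As)\to(q',\gamma s)$ are associated with the segments of $s$ and of $s'$, where $s'$ is $\gamma s$ without its first letter. One of these words is a suffix of the other, and their lengths differ by at most $\ell$. So both ends are visible after the declarations of the deeper segment, and we list the transition there. This code uses polynomially many names. The letters in the segment of $s$ depend only on $|s|\bmod(\ell+1)$ and the first $2\ell$ letters of $s$.

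Consider the game in which Eve builds a run of $\A_g$ and Adam chooses a branch. Eve also fixes a legal choice for each configuration when it is declared, or at the start if it is a root. The choice is remembered while the configuration is visible, and the edges that it excludes are omitted from the letters. Each configuration is declared at just one node. Hence Eve wins iff $\A_g$ accepts the code obtained in this way from some memoryless pruning.

For a full guess, the game has exponential size and polynomially many priorities. There are exponentially many full guesses, so the bound follows from Lemma~\ref{lem:aut} and Proposition~\ref{prop:fin}.
\end{proof}

\end{document}
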